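# Small Resolutions for Iterated Extensions of Free Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Suciu constructed a finite free resolution of $\mathbb Z$ for every iterated semidirect product $G$ of finitely generated free groups. We extend it to a family of resolutions, defined for all finite-index subgroups and all scales $R$. Their ranks are asymptotically the least possible, and their boundary maps have norm at most exponential in $R$, uniformly in the subgroup. The extensions need not split, and the factors need not be free. We deduce a sharp bound for torsion in homology with twisted coefficients. Along cofinal sequences of subgroups, this torsion is subexponential in the index for all coefficient lattices if and only if the number of cyclic factors of $G$ is not one. We also prove that torsion growth vanishes along cofinal sequences for iterated surface bundles, and for compact arithmetic ball quotients with positive first Betti number.

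## Introduction

To an iterated semidirect product $G=F_{d_\ell}\rtimes\cdots\rtimes F_{d_1}$, Cohen and Suciu [9, Theorem 2.11] attach a free resolution $C(G)$ of $\mathbb Z$ whose ranks are the coefficients of $\prod(1+d_it)$. It computes the twisted homology of $G$ and of every subgroup $H$ of finite index. To *estimate* that homology, one needs a resolution over $\mathbb ZH$ with both small ranks and small boundary matrices. Restricting $C(G)$ to $H$ keeps the entries bounded, but multiplies every rank by the index. Building a resolution for $H$ afresh, by the method of Wall [22], gives much smaller ranks, but comes with no bound on the entries.

We construct resolutions with both properties (Theorem 2.4). Let $N_i$ be the product of the factors of index greater than $i$. For each $i$, choose a set $S_i\subset H\backslash G/N_i$ which can be reached from every point by a positive word of length at most $R$ in the generators of $F_{d_i}$. We obtain an explicit free resolution $P$ of $\mathbb Z$ over $\mathbb ZH$ with
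$$\sum_k(\operatorname{rank}P_k)\,t^k=\sum_{x\in H\backslash G}\ \prod_{i=1}^{\ell}\Big((d_i-1)t+(1+t)\,\mathbf 1_{S_i}(xN_i)\Big),\qquad \|\partial_P\|\le\kappa^{R+1},$$
where $\kappa$ does not depend on $H$, $R$, or the sets $S_i$. The case $H=G$ is the resolution of [9]. The construction applies to any subnormal series whose factors have finite classifying spaces. It works in a range of degrees under weaker finiteness assumptions.

These estimates are optimal in several senses. The exponential dependence on $R$ is necessary (Example 2.6). The ranks are exactly minimal, in every degree, for a cofinal family of subgroups (Proposition 3.1). Along any cofinal sequence, the total rank per unit index approaches the lower bound $\prod(d_i-1)$, whereas that of $C(G)$ is $\prod(d_i+1)$ (Theorem 3.2). One might hope instead to construct a minimal resolution for $G$ itself. We show that no algorithm does this, even up to a constant factor (Theorem 3.3).

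The principal application concerns torsion. Let $\delta$ be the number of cyclic factors, and let $V$ be a $\mathbb ZG$-module which is free of finite rank over $\mathbb Z$. If all balls of radius $R$ in the Schreier graphs $H\backslash G/N_i$ have at least $v$ points, then
$$\log|\operatorname{tors}H_k(H;V)|\ \le\ \kappa\,\frac{R}{v^{\max(\ell-k,\,\delta)}}\,[G:H]$$
(Theorem 4.2). This bound is attained up to a constant (Example 4.3). It follows that, along cofinal sequences, torsion is subexponential in the index unless $\delta=1$ and $k=\ell-1$. In that remaining case it is exponential for suitable $V$, and we compute the rate (Theorem 4.5). Thus $\delta$ behaves as the fundamental rank does in the conjecture of Bergeron and Venkatesh [4] on arithmetic groups.

The closest earlier work is the effective rebuilding of Abért, Bergeron, Frączyk, and Gaboriau [1], which followed [2] and has an algebraic version in [12]. It also balances ranks against norms, and it applies to all Farber sequences. Its basic examples are abelian and nilpotent groups, and it proceeds by rebuilding the fibers of a stack of complexes over a fixed base. Among the groups of [9], it covers direct products, as well as free-by-cyclic groups with polynomially growing monodromy [3]. Here the base is rebuilt too, at every level of the series and for arbitrary monodromy. Our results therefore include groups with no $\mathbb Z^2$ subgroup, such as the hyperbolic free-by-free groups of [5]. The saving in ranks alone is familiar. It underlies Lück's theorem on mapping tori [15]; see [7] and [20] for related results on cell counts and $L^2$-Betti numbers.

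Lück [17, Conjecture 1.12] predicts that torsion growth vanishes in degree $k$ for a closed aspherical manifold of dimension other than $2k+1$. In section 5 we prove this along cofinal sequences for iterated bundles of surfaces and circles, and for a class of Kähler manifolds which includes the compact arithmetic ball quotients with $b_1>0$. The conjecture concerns all normal chains with trivial intersection. Our vanishing theorems require the subgroups to be deep in each factor of the series, and we make no claim for arbitrary chains.

*Conventions.* Modules are left modules, and $V\otimes_HP$ denotes coinvariants of the diagonal action. A *lattice* is a $\mathbb ZG$-module which is free of finite rank over $\mathbb Z$. The letter $\kappa$ denotes a constant which may change from line to line. It may depend on $G$, on the choices made in 1.1–1.3, on the lattice, and on the degree. It never depends on the subgroup, the scale, or the sets $S_i$.

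## 1. Iterated extensions

This section fixes the groups to be studied, the resolution from which we start, and the norm used to measure boundary maps.

**1.1.** An *iterated extension* is a group with a series
$$G=N_0\triangleright N_1\triangleright\cdots\triangleright N_\ell=1,$$
each term normal in the preceding one, whose factors $Q_i=N_{i-1}/N_i$ are infinite. For each $i$, fix a $K(Q_i,1)$ complex $Y_i$ with a single vertex $o$. Unless stated otherwise, $Y_i$ is finite, and is a wedge of circles if $Q_i$ is free. Let $E_i$ be its set of cells, and put $p_i(t)=\sum_{e\in E_i}t^{\dim e}$. The oriented $1$-cells serve as generators of $Q_i$. A word in them is *positive* if it involves no inverses. We write $\delta$ for the number of infinite cyclic factors.

We call $G$ *poly-free* if each $Q_i$ is free, of finite rank $d_i$. An *iterated semidirect product*, in the sense of [9], is the special case in which $N_i=G_\ell\cdots G_{i+1}$ for free subgroups $G_i$ mapping isomorphically to $Q_i$, and $G_p$ normalizes $G_q$ whenever $p<q$.

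**1.2.** We recall Wall's resolution $C(G)$ [22] in the form we need. For the trivial group it is $\mathbb Z$. In general, write $N=N_1$ and $Q=Q_1$, and suppose $C(N)$ has been defined. Then $B=\mathbb ZG\otimes_{\mathbb ZN}C(N)$ is a free resolution of $\mathbb ZQ$. As a complex of abelian groups,
$$B=\bigoplus_{q\in Q}B^q,\qquad B^{gN}=g\otimes C(N),$$
and each $B^q$ is a free resolution of $\mathbb Z$ over $\mathbb ZN$. For each $1$-cell $a$ of $Y_1$, choose a $\mathbb ZN$-linear chain map $B^1\to B^a$ preserving the augmentation. Extend it to a $\mathbb ZG$-linear chain map $\tau_a:B\to B$. Note that $\tau_a(B^q)\subset B^{qa}$.

Let $W^j$ be the chain complex of the $j$-skeleton of the universal cover of $Y_1$. It is the mapping cone of an attaching map $\bigoplus_{\dim e=j}\mathbb ZQ[j-1]\to W^{j-1}$. Put $C^0=B$. Given a surjective quasi-isomorphism $C^{j-1}\to W^{j-1}$, the attaching map lifts to a chain map $\bigoplus B[j-1]\to C^{j-1}$, because $B$ is free and bounded below. Let $C^j$ be the cone of the lift. It maps onto $W^j$ by a quasi-isomorphism. For $j=1$ we use the lifts $\tau_a-1$.

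The union $C(G)$ of the $C^j$ is a free resolution of $\mathbb Z$. It has the form
$$C(G)=\bigoplus_{e\in E_1}B_e=\bigoplus_{e\in E_1,\ q\in Q}B_e^q,\qquad \partial=\partial_0+\partial',$$
where $B_e$ is $B$ shifted by $\dim e$, and $\partial_0=(-1)^{\dim e}\partial_B$ on $B_e$. The map $\partial'$ strictly lowers $\dim e$. For a $1$-cell $a$, it restricts to $\tau_a-1:B_a\to B_o$.

By induction, $C(G)$ has a $\mathbb Z$-basis consisting of the elements $g\mathbf e$, with $g\in G$ and $\mathbf e=(e_1,\dots,e_\ell)\in E_1\times\cdots\times E_\ell$. The degree of $g\mathbf e$ is $\sum\dim e_i$. For an iterated semidirect product, the iterated Fox Jacobians of [9] provide the maps $\tau_a$. With that choice, $C(G)$ is the complex of [9], up to signs.

**1.3.** Choose nested finite generating sets for the groups $N_i$, and let $|g|$ be word length in $G$. Let $u$ be a homomorphism between subgroups of $C(G)$ spanned by basis elements. Write $u(g\mathbf e)=\sum u_{g\mathbf e,g'\mathbf e'}\,g'\mathbf e'$, and set
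$$\|u\|=\sup_{g\mathbf e}\ \sum_{g'\mathbf e'}|u_{g\mathbf e,g'\mathbf e'}|\;2^{|g^{-1}g'|}.$$
This norm is subadditive and submultiplicative, and it is finite on $\mathbb ZG$-linear endomorphisms of $C(G)$. It bounds both the coefficients and the lengths of the group elements which occur in $u$.

**1.4.** For a subgroup $H$ of finite index, put $X=H\backslash G$ and $X_i=H\backslash G/N_i$. The group $Q_i$ acts on $X_i$ on the right. Each $N_{i-1}$-orbit in $X$ is a union of $N_i$-orbits of equal size, which $Q_i$ permutes transitively. Consequently, a uniformly random $x\in X$ is obtained by choosing $xN_1,xN_2,\dots,xN_\ell$ in turn, each uniformly in the $Q_i$-orbit determined by the previous choice.

A sequence $(H_n)$ of finite-index subgroups is *deep* if, for every $i$ and every $q\ne1$ in $Q_i$, the proportion of $x\in H_n\backslash G$ for which $q$ fixes $xN_i$ tends to $0$. It is *cofinal* if every subgroup of finite index contains all but finitely many $H_n$. The subgroups need not be normal or nested.

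**Lemma 1.5.** *If every $N_i$ is closed in the profinite topology of $G$, then cofinal sequences are deep. This is the case if each $Q_i$ is free or is the group of a closed orientable surface.*

*Proof.* Let $\tilde q\in N_{i-1}\setminus N_i$, and choose a normal subgroup $L$ of finite index in $G$ with $\tilde q\notin LN_i$. If $H\subset L$, then $\tilde q$ fixes no point $HgN_i$, since otherwise $\tilde q\in g^{-1}HgN_i\subset LN_i$. This proves the first assertion.

For the second, $N_i$ is closed in $N_{i-1}$ because $Q_i$ is residually finite. So it suffices to show that the profinite topology of $N_{i-1}$ induces that of $N_i$. Every finite-index subgroup of the finitely generated group $N_i$ contains a characteristic one, say $L$. We need a finite-index subgroup of $N_{i-1}/L$ which meets $N_i/L$ trivially. If $Q_i$ is free, a splitting provides one. In the surface case, the centralizer of $N_i/L$ has finite index, and is a central extension of a surface group by a finite abelian group $Z$. This extension splits over any subgroup of index $|Z|$, because restriction multiplies its class in $H^2\cong Z$ by the index. ∎

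## 2. The Resolution

We now cancel most of the basis of $C(G)$, equivariantly for a subgroup $H$. The cancellation proceeds one factor at a time. The point is that each level costs only a bounded power of $\kappa^{R+1}$, so that no iterated exponential appears.

**2.1.** A *contraction* of a complex $(C,\partial)$ onto a complex $(P,\partial_P)$ consists of chain maps $\alpha:C\to P$ and $\beta:P\to C$, and a map $h:C\to C$ of degree $1$, such that
$$\alpha\beta=1,\qquad 1-\beta\alpha=\partial h+h\partial,\qquad \alpha h=0,\quad h\beta=0,\quad h^2=0.$$
Two successive contractions compose to the contraction $(\alpha_2\alpha_1,\ \beta_1\beta_2,\ h_1+\beta_1h_2\alpha_1)$. We use the classical perturbation lemma; see [10].

**Lemma 2.2.** *Given a contraction as above, let $\eta$ be a map of degree $-1$ such that $(\partial+\eta)^2=0$ and $\eta h$ is nilpotent in each degree. Put $A=\sum_{j\ge0}(-\eta h)^j\eta$. Then*
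$$(\alpha-\alpha Ah,\quad \beta-hA\beta,\quad h-hAh)$$
*is a contraction of $(C,\partial+\eta)$ onto $(P,\partial_P+\alpha A\beta)$.*

**2.3.** Let $H$ have finite index in $G$, and let $R\ge0$ be an integer. A *marking of scale $R$* consists of subsets $S_i\subset X_i$ such that every point of $X_i$ is carried into $S_i$ by a positive word of length at most $R$. For each $y\in X_i\setminus S_i$, choose a shortest such word, and let $a(y)$ be its first letter.

Call a basis element $g\mathbf e$ *critical* if, for every $i$, either the point $y=HgN_i$ lies in $S_i$, or $e_i\notin\{o,a(y)\}$. The critical elements span a free graded $\mathbb ZH$-module $P$. Put $I(x)=\{i\mid xN_i\in S_i\}$. Counting $H$-orbits of critical elements gives
$$\sum_k(\operatorname{rank}P_k)\,t^k=\sum_{x\in X}\ \prod_{i\in I(x)}p_i(t)\prod_{i\notin I(x)}\big(p_i(t)-1-t\big).\tag{$\dagger$}$$

Our main result is the following.

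**Theorem 2.4.** *Let $G$ be an iterated extension. There is a constant $\kappa$ with the following property. For every subgroup $H$ of finite index and every marking of scale $R$, there are a $\mathbb ZH$-linear differential $\partial_P$ on $P$ and a $\mathbb ZH$-linear contraction $(\alpha,\beta,h)$ of $C(G)$ onto $(P,\partial_P)$ such that*
$$\|\partial_P\|,\ \|\alpha\|,\ \|\beta\|,\ \|h\|\ \le\ \kappa^{R+1}.$$
*In particular, $P$ is a finite free resolution of $\mathbb Z$ over $\mathbb ZH$, with ranks given by $(\dagger)$.*

*Proof.* We argue by induction on $\ell$, the case $\ell=0$ being trivial. We use the notation of 1.2.

*Step 1: the base.* Let $T$ be the set of $q\in Q$ whose image $y\in X_1=H\backslash Q$ is not in $S_1$. For such $q$, write $a(q)=a(y)$. Call the blocks $B_o^q$ and $B_{a(q)}^q$, for $q\in T$, *matched*. Let $C'$ be the sum of all the other blocks.

For $q\in T$, let
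$$\iota:B_{a(q)}^q\to B_o^q\qquad\text{and}\qquad h:B_o^q\to B_{a(q)}^q$$
both be minus the identity of $B^q$. Extend $\iota$ and $h$ by zero on the other blocks. These maps are $\mathbb ZH$-linear and anticommute with $\partial_0$, and $\iota h+h\iota$ is the projection onto the matched blocks. Hence the projection $\alpha$, the inclusion $\beta$, and $h$ form a contraction of $(C(G),\partial_0+\iota)$ onto $(C',\partial_0)$. All three have norm at most $1$.

Perturb by $\eta=\partial'-\iota$. This map strictly lowers $\dim e$, and $\|\eta\|\le\|\partial'\|+1$. For $q\in T$, it restricts to $\tau_{a(q)}$ on $B^q_{a(q)}$. Thus $\eta h$ carries $B_o^q$ into $B_o^{qa(q)}$ for $q\in T$, and vanishes on all other blocks. Passing from $q$ to $qa(q)$ shortens by one the positive word needed to reach $S_1$. Therefore $(\eta h)^{R+1}=0$, and
$$\|A\|\le\sum_{j=0}^R\|\eta\|^{j+1}\le\kappa^{R+1}.$$
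Lemma 2.2 gives a contraction $(\alpha_1,\beta_1,h_1)$ of $(C(G),\partial)$ onto $(C',\partial_0+\eta')$, where $\eta'=\alpha A\beta$. These four maps have norm at most $\kappa^{R+1}$. Since $\eta h$ preserves $\dim e$, the map $\eta'$ strictly lowers $\dim e$.

*Step 2: the fibers.* Choose a representative $g$ of each double coset $HgN$, and put $H_g=N\cap g^{-1}Hg$. The map $H_gn\mapsto Hgn$ identifies $H_g\backslash N$ with an $N$-orbit in $X$. So $S_2,\dots,S_\ell$ and the letters $a(y)$ restrict to a marking of scale $R$ for $H_g\subset N$. By induction, $C(N)$ contracts $\mathbb ZH_g$-linearly onto the span of its critical elements. The norms are at most $\kappa^{R+1}$, with $\kappa$ independent of $H_g$.

Transport this contraction to $B^{gN}$ by left multiplication by $g$. The result is equivariant for $H\cap N$, which is the stabilizer of $gN$ in $H$. It therefore extends $H$-equivariantly to the blocks $B^q$ with $q$ in the orbit of $gN$. Norms do not increase, since left multiplication is an isometry and lengths in $G$ are at most lengths in $N$.

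Apply these contractions to every block $B_e^q$ of $C'$, multiplying the differential and the homotopy by $(-1)^{\dim e}$. The basis elements which survive are exactly the critical ones. We obtain a contraction of $(C',\partial_0)$ onto $P$ whose homotopy $h$ preserves each block.

Now perturb by $\eta'$. Since $\eta'h$ strictly lowers $\dim e$, we have $(\eta'h)^{\dim Y_1+1}=0$. This exponent does not depend on $R$. Lemma 2.2 gives a differential $\partial_P$ and a contraction $(\alpha_2,\beta_2,h_2)$ of $(C',\partial_0+\eta')$ onto $(P,\partial_P)$. Each of these maps is a sum of boundedly many products, each with boundedly many factors of norm at most $\kappa^{R+1}$. After enlarging $\kappa$, they have norm at most $\kappa^{R+1}$. The same is then true of the composite of the two contractions. ∎

In low degrees, the bounds need less finiteness.

**Proposition 2.5.** *Let $k\ge1$, and suppose only that each $Y_i$ has finite $k$-skeleton. Then the contraction of Theorem 2.4 exists, and the restrictions of $\alpha$, $\beta$, $h$ to degrees at most $k$ have norm at most $\kappa^{R+1}$.*

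*Proof.* The construction is unchanged, because in Step 2 we have $(\eta'h)^{j+1}=0$ in degree $j$. Call a chain *tame* if it is a combination of elements $g\mathbf e$ of degree at most $k+1$ with all $\dim e_i\le k$. These elements form finitely many $G$-orbits, so $\partial'$ has finite norm on tame chains. Every chain of degree at most $k$ is tame.

Add to the inductive hypothesis that the homotopy carries chains of degree at most $k$ to tame chains. The unperturbed homotopy of Step 1 has this property by its definition, and that of Step 2 has it by induction. The perturbed homotopies $h(1-Ah)$ inherit it. The map $\beta_1=\beta-hA\beta$ preserves tameness, so $h_1+\beta_1h_2\alpha_1$ has the property as well.

The estimate in Step 1 now bounds $\beta_1$ and $\eta'$ on tame chains, and $\alpha_1$ and $h_1$ in degrees at most $k$. When the remaining formulas are applied in degrees at most $k$, the maps $\beta_1$ and $\eta'$ are evaluated only on tame chains. All other maps are evaluated only in degrees at most $k$. So the estimates go through. ∎

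**Example 2.6.** Let $G=F_2\rtimes\mathbb Z$, with monodromy acting on $H_1(F_2)$ by $M=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $H=F_2\rtimes m\mathbb Z$. Take $S_1$ to be one point and $S_2=X_2$. Then $R=m-1$, and $P$ has ranks $1,3,2$. The torsion of $H_1(H;\mathbb Z)$ has order $|\det(M^m-1)|$, which is exponential in $m$. Any resolution with these ranks therefore has exponentially large boundary maps. Thus $\kappa^{R+1}$ cannot be replaced by a subexponential function of $R$.

**Remark 2.7.** Step 1 is a cancellation of the kind used in algebraic Morse theory [21]. Step 2 is an algebraic counterpart of the effective rebuilding lemma of [1]; compare [12]. For an iterated semidirect product, the two steps express $\partial_P$ as a finite sum of products of blocks of the Fox Jacobians of [9].

## 3. Minimality

Here $G$ is poly-free. We compare the ranks $(\dagger)$ with those of arbitrary free resolutions.

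**Proposition 3.1.** *Let $G$ be an iterated semidirect product. Every finite-index subgroup $L$ contains a finite-index subgroup $H$ with the following property. If one point is marked in each $Q_i$-orbit, then $P$ has, in every degree, the least rank of any free resolution of $\mathbb Z$ over $\mathbb ZH$.*

*Proof.* Choose finite-index subgroups $L_i\subset L\cap G_i$ for $i=\ell,\dots,1$ in turn. We require that $L_i$ normalize $L_\ell\cdots L_{i+1}$ and act trivially on its homology over $\mathbb F_2$. This is possible because that group has finite index in the finitely generated group $N_i$, and its homology is finite.

Put $H=L_\ell\cdots L_1$ and $m_i=[G_i:L_i]$. The spectral sequence of an extension with free quotient has only two columns. Hence the mod $2$ Poincaré polynomial of $H$ is
$$\prod_i\big(1+(m_i(d_i-1)+1)t\big).$$
Since the $N_i$ are normal in $G$, every $Q_i$-orbit in $X_i$ has $m_i$ points. By 1.4, the sum $(\dagger)$ equals $\prod_i\big(m_i(d_i-1)t+1+t\big)$, which is the same polynomial. ∎

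Any finite free resolution over $\mathbb ZH$ has total rank at least $|\chi(H)|=[G:H]\prod(d_i-1)$. This bound can be approached along every deep sequence, with norms independent of the subgroup.

**Theorem 3.2.** *Let $G$ be poly-free, let $(H_n)$ be deep, and let $R\ge1$. Put $v=2^R$ if $\delta=0$, and $v=R+1$ otherwise. Let $\sigma=(1+\log v)/v$. For all large $n$ there is a marking of scale $R$ for which*
$$\frac{\operatorname{rank}P_k}{[G:H_n]}\le\kappa\sigma\quad(k<\ell),\qquad\left|\frac{\operatorname{rank}P_\ell}{[G:H_n]}-\prod_i(d_i-1)\right|\le\kappa\sigma.$$

*Proof.* Select each point of $X_i$ independently with probability $\theta=(\log v)/v$. Let $S_i$ consist of the selected points, together with the points from which no selected point is reached by a positive word of length at most $R$. This is a marking of scale $R$.

By depth, for all but $o(|X|)$ points $x$, such words reach at least $v$ points from each $xN_i$. For these $x$, the probability that $i\in I(x)$ is at most $\theta+(1-\theta)^v\le\sigma$. So for some marking, $I(x)$ is empty for all but $(\ell\sigma+o(1))|X|$ points. A point with $I(x)$ empty contributes $t^\ell\prod(d_i-1)$ to $(\dagger)$. Every other point contributes a polynomial with bounded coefficients. ∎

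Thus, when no factor is cyclic, the total rank comes within $\varepsilon[G:H_n]$ of the minimum with norms polynomial in $1/\varepsilon$. For any $\delta$, letting $R\to\infty$ shows that $b_\ell(H_n)/[G:H_n]\to|\chi(G)|$.

For $G$ itself, no such construction exists. Let $\mu(G)$ be the least rank in degree $1$ of a free resolution of $\mathbb Z$ over $\mathbb ZG$. The proof of the next theorem adapts a construction of Miller [18].

**Theorem 3.3.** *Let $c\ge1$. No algorithm, given an action of one finitely generated free group on another, computes an integer between $\mu(G)$ and $c\,\mu(G)$ for the semidirect product $G$.*

*Proof.* Fix an integer $n>4c+2$. Given a finite presentation of a group $\Pi$ with at least one generator, let $\langle\mathcal X\mid\mathcal R\rangle$ be the resulting presentation of the free product of $n$ copies of $\Pi$. Put $m=|\mathcal X|+|\mathcal R|$. Let $F$ be free on $m$ copies $\mathcal X_1,\dots,\mathcal X_m$ of $\mathcal X$ and on letters $z_1,\dots,z_m$.

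A pair $(u,w)$ of words in $\mathcal X$ defines an automorphism of $F$ which fixes each $\mathcal X_j$ and sends each $z_j$ to $u_j^{-1}z_jw_j$. Let the generators of $F_m$ act by the pairs $(x,x)$, for $x\in\mathcal X$, and $(1,r)$, for $r\in\mathcal R$. Put $G=F\rtimes F_m$.

If $\Pi$ is trivial, these pairs generate $F(\mathcal X)\times F(\mathcal X)$. Then $G$ is generated by $F_m$ and the $z_j$, so $\mu(G)\le2m$.

Suppose $\Pi$ is nontrivial. Killing $F_m$ and the $z_j$ maps $G$ onto the free product $\Gamma$ of $mn$ copies of $\Pi$. The formula for the first $L^2$-Betti number of a free product [16] gives
$$b_1^{(2)}(\Gamma)=mn-1+mn\big(b_1^{(2)}(\Pi)-|\Pi|^{-1}\big)\ \ge\ mn/2-1\ >\ 2cm.$$
With coefficients in the von Neumann algebra of $\Gamma$, the first homology of $G$ maps onto that of $\Gamma$. Comparing dimensions gives $\mu(G)\ge b_1^{(2)}(\Gamma)>2cm$.

An algorithm as in the statement would thus decide whether $\Pi$ is trivial, contrary to the Adian–Rabin theorem. ∎

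## 4. Torsion in Homology

We now apply Theorem 2.4 to homology with coefficients in a lattice $V$. Fix a degree $k\ge0$. Through Theorem 4.4, we assume only that each $Y_i$ has finite $\max(k,1)$-skeleton and that $G$ is of type $\mathrm{FP}_{k+1}$. Both conditions hold if the $Y_i$ are finite. The first lemma is a twisted form of an estimate attributed to Gabber; see [1].

**Lemma 4.1.** *For every marking of scale $R$,*
$$\log|\operatorname{tors}H_k(H;V)|\le\kappa\,(R+1)\operatorname{rank}P_k.$$

*Proof.* Let $w_1,\dots,w_r$ be a basis of $V$. Choose $s\ge1$ so that the generators of $G$ and their inverses act on $V$ with $\ell^1$ operator norm at most $2^s$. The group $V\otimes_HP_k$ has the basis $gw_j\otimes g\mathbf e$, where $g\mathbf e$ runs over the critical elements of degree $k$ modulo $H$. The group $H_k(H;V)$ embeds in the quotient $D$ of $V\otimes_HP_k$ by the boundaries.

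As $G$ is of type $\mathrm{FP}_{k+1}$, the $\mathbb ZG$-module $\partial C_{k+1}(G)$ is generated by finitely many elements $z$ [8, VIII.4]. Since $\alpha$ is a surjective chain map, $\partial_PP_{k+1}=\alpha(\partial C_{k+1}(G))$. So $D$ is defined by the relations $gw_j\otimes\alpha(gz)$, for $g\in G$.

Write $\alpha(gz)=\sum c_{g'\mathbf e}\,g'\mathbf e$. By Proposition 2.5, the corresponding relations have $\ell^1$ norm at most
$$\sum|c_{g'\mathbf e}|\,2^{s|g^{-1}g'|}\le\Big(\sum|c_{g'\mathbf e}|\,2^{|g^{-1}g'|}\Big)^s\le\kappa^{R+1}.$$
The order of $\operatorname{tors}D$ divides any nonzero minor of the largest size in the relation matrix. Such a minor has at most $r\cdot\operatorname{rank}P_k$ rows, and Hadamard's inequality completes the proof. ∎

Give each $X_i$ the metric of its undirected Schreier graph for the generators of $Q_i$.

**Theorem 4.2.** *Put $\nu=\max(\ell-k,\delta)$. Let $H$ be any subgroup of finite index, and let $R,v\ge1$ be integers. Let $b$ be the number of $x\in H\backslash G$ such that, for some $i$, the ball of radius $R$ about $xN_i$ has fewer than $v$ points. Then*
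$$\log|\operatorname{tors}H_k(H;V)|\ \le\ \kappa\,R\left(\frac{[G:H]}{v^{\nu}}+b\right).$$

*Proof.* For each cyclic factor, let $Y_i$ be a circle. For each other factor, enlarge $Y_i$ by elementary expansions so that its $1$-cells include the inverses of the generators. This does not change the metric.

Let $S_i\subset X_i$ be a maximal set of points at mutual distance greater than $2R$. Every point is within $2R$ of $S_i$. For a cyclic factor, it follows that every point reaches $S_i$ in at most $4R$ positive steps. So the $S_i$ form a marking of scale $4R$.

The polynomial $p_i(t)-1-t$ is divisible by $t$, and it vanishes for a circle. Hence $x$ contributes to the coefficient of $t^k$ in $(\dagger)$ only if $|I(x)|\ge\ell-k$ and $I(x)$ contains all the cyclic indices. In particular, $|I(x)|\ge\nu$. Each contribution is bounded.

The balls of radius $R$ about the points of $S_i$ are disjoint. So in each $Q_i$-orbit, the marked points whose balls have at least $v$ points form a proportion at most $1/v$. Fix a set $I$ of $\nu$ indices, and discard the $b$ exceptional points of $X$. By 1.4, at most $|X|/v^\nu$ of the remaining points satisfy $I\subset I(x)$. Summing over $I$ gives
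$$\operatorname{rank}P_k\le\kappa\,(|X|/v^\nu+b),$$
and Lemma 4.1 applies. ∎

For instance, suppose only that every $Q_i$-orbit in every $X_i$ has at least $m$ points. Taking $R=v=m$ gives the bound $\kappa\,[G:H]/m^{\nu-1}$.

**Example 4.3.** Theorem 4.2 is sharp up to the constant in each degree $k<\ell$. Let $F_2\subset\mathrm{SL}_2(\mathbb Z)$ be generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and its transpose. For an odd prime $p$, let $\Lambda$ be the kernel of $F_2\to\mathrm{SL}_2(\mathbb F_p)$. It has index $m=p^3-p$ and rank $m+1$. Take $G=F_2^\ell$ and $H=\Lambda^\ell$, and let $G$ act on $V=\mathbb Z^2$ through its first factor.

By Selberg's theorem, these Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$ are expanders [14], so they have diameter $O(\log m)$. With $v=m$, Theorem 4.2 gives the upper bound $\kappa\,m^k\log m$.

On the other hand, $H_0(\Lambda;V)$ is finite and maps onto $(\mathbb Z/p)^2$. By the Künneth formula, $H_k(H;V)$ contains $H_0(\Lambda;V)\otimes H_1(\Lambda;\mathbb Z)^{\otimes k}$. This gives the lower bound $2m^k\log p\ge\frac23m^k\log m$.

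**Theorem 4.4 (Vanishing).** *Let $(H_n)$ be a deep sequence. Then*
$$\lim_{n\to\infty}\frac{\log|\operatorname{tors}H_k(H_n;V)|}{[G:H_n]}=0$$
*in each of the following cases:*

1. $k\le\ell-2$;
2. *$k=\ell-1$ and no factor is virtually cyclic;*
3. $\delta\ge2$.

*Proof.* Fix $R$, and let $v$ be the least size of a ball of radius $R$ in the groups $Q_i$. By depth, $b=o([G:H_n])$ in Theorem 4.2. So the limit superior is at most $\kappa R/v^\nu$.

The factors are infinite, so $v\ge R$. In cases (1) and (3) we have $\nu\ge2$. In case (2) we have $\nu=1$ and $v\ge R^2/2$. Indeed, a finitely generated group in which some sphere of radius $j\ge1$ has at most $j$ elements is virtually cyclic [23]. In all cases, let $R\to\infty$. ∎

For the groups of [9], the case left out is a true exception.

**Theorem 4.5.** *Let $G$ be an iterated semidirect product of free groups, and let $(H_n)$ be a cofinal sequence.*

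1. *Unless $\delta=1$ and $k=\ell-1$, we have $\log|\operatorname{tors}H_k(H_n;V)|=o([G:H_n])$ for every lattice $V$. This holds for all poly-free groups.*
2. *Suppose $G_p$ is the only cyclic factor. Let $T$ be a sufficiently large integer, and define $\lambda>1$ by $\lambda+\lambda^{-1}=T$. There is a lattice $V$ of rank two, independent of the sequence, such that*
$$\lim_{n\to\infty}\frac{\log|\operatorname{tors}H_{\ell-1}(H_n;V)|}{[G:H_n]}=\log\lambda\cdot\prod_{i\ne p}(d_i-1)>0.$$

*Proof.* The resolution has length $\ell$, so there is no torsion in degrees $k\ge\ell$. Part (1) now follows from Lemma 1.5 and Theorem 4.4.

For (2), write $G_p=\langle x\rangle$. The group $G/N_p=\langle x\rangle\rtimes(G_{p-1}\cdots G_1)$ maps to the infinite dihedral group $\langle x\rangle\rtimes\{\pm1\}$. Let this dihedral group act on $V=\mathbb Z^2$ by
$$x\mapsto M=\begin{pmatrix}T&-1\\1&0\end{pmatrix},\qquad -1\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
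The preimage of $\langle x\rangle$ in $G$ is a subgroup $G^+=K\rtimes\langle x\rangle$ of index at most two, where $K$ acts trivially on $V$. The series $K\cap N_i$ shows that $K$ is poly-free of length $\ell-1$, and that
$$|\chi(K)|=[G:G^+]\prod_{i\ne p}(d_i-1).$$

For large $n$, the subgroup $H=H_n$ lies in $G^+$. Write $H=L\rtimes\langle\gamma\rangle$, where $L=H\cap K$ and $\gamma\in Kx^m$ with $m>0$. Then $[G^+:H]=m[K:L]$ and $m\to\infty$. The subgroups $L$ are cofinal in $K$, as in the proof of Lemma 1.5. Let $\theta_j$ be the automorphism of $H_j(L;\mathbb Z)$ induced by $\gamma$. The Wang sequence gives
$$0\to\operatorname{coker}(\theta_{\ell-1}\otimes M^m-1)\to H_{\ell-1}(H;V)\to\ker(\theta_{\ell-2}\otimes M^m-1)\to0.$$

The conjugations by $x$ and by $x^{-1}$ are realized on $C(K)$ by semilinear chain maps. Let $c\ge1$ bound their ordinary $\ell^1$ operator norms. Conjugation by an element of $K$ is realized by left multiplication, which is an isometry. So $\theta_j^{\pm1}$ are induced by chain maps of $\mathbb Z\otimes_LC(K)$ of norm at most $c^m$. Every eigenvalue $\zeta$ of $\theta_j$ therefore satisfies $c^{-m}\le|\zeta|\le c^m$. Take $T$ so large that $\lambda\ge2c$. Then
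$$|\zeta\lambda^m|\ge2,\qquad|\zeta\lambda^{-m}|\le1/2.$$

It follows that the kernel in the Wang sequence lies in $\operatorname{tors}H_{\ell-2}(L;\mathbb Z)\otimes V$. By Lemma 4.1 with $R=0$, the logarithm of its order is at most $\kappa[K:L]=o([G:H])$.

The top homology group $H_{\ell-1}(L;\mathbb Z)$ is free, say of rank $r$, and $r/[K:L]\to|\chi(K)|$ by Theorem 3.2. Since $\det\theta_{\ell-1}=\pm1$, the cokernel in the Wang sequence has order
$$\prod_\zeta|\zeta\lambda^m-1|\,|\zeta\lambda^{-m}-1|=\lambda^{mr}e^{O(r)}.$$
Take logarithms and divide by $[G:H]=[G:G^+]\,m\,[K:L]$. ∎

The use of coefficients which make the complex acyclic with a uniform gap follows Bergeron and Venkatesh [4].

## 5. Aspherical Manifolds

For closed manifolds, duality doubles the range of Theorem 4.4. Let $M$ be a closed aspherical manifold of dimension $d$. Poincaré duality and universal coefficients give
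$$\operatorname{tors}H_k(H;V)\cong\operatorname{tors}H_{d-1-k}(H;V'),\tag{$\ddagger$}$$
where $H\subset\pi_1M$ has finite index and $V'$ is the dual lattice twisted by the orientation character. We say that *torsion growth vanishes in degree $k$* if the limit in Theorem 4.4 is zero for every lattice and every cofinal sequence in $\pi_1M$.

**Corollary 5.1.** *Let $M$ be the total space of a tower of $\ell$ fiber bundles over a point. Suppose that $\delta$ of the fibers are circles, and that the others are closed orientable surfaces of genus at least two. Then torsion growth vanishes in degree $k$, except possibly when $\delta=1$ and $2k+1=\dim M$.*

*Proof.* Cofinal sequences are deep by Lemma 1.5, and $\dim M=2\ell-\delta$. Theorem 4.4 covers all degrees if $\delta\ge2$. If $\delta=0$ it covers $k\le\ell-1$, and if $\delta=1$ it covers $k\le\ell-2$. In both of these cases, $(\ddagger)$ then covers $k\ge\ell$. ∎

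In particular, torsion growth vanishes in all degrees for surface bundles over surfaces, including the atoroidal bundles of Kent and Leininger [11]. Our last application uses the weaker finiteness allowed by Proposition 2.5.

**Theorem 5.2.** *Let $M$ be a closed aspherical Kähler manifold of complex dimension $n\ge2$, with residually finite fundamental group. Suppose that some finite cover carries a holomorphic $1$-form with finitely many zeros. Then torsion growth vanishes in all degrees.*

*This applies to the quotient of the complex ball by any torsion-free cocompact arithmetic lattice in $\mathrm{PU}(n,1)$ with positive first Betti number.*

*Proof.* A cofinal sequence eventually lies in the group $G$ of the finite cover. So we may assume that $M$ itself carries such a form $\omega$. We use two results on the Bieri–Neumann–Strebel–Renz invariant $\Sigma^{n-1}(G)$, a subset of the sphere of nonzero real characters.

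- If a holomorphic $1$-form on a closed aspherical Kähler $n$-fold has finitely many zeros, then the class of its real part lies in $\Sigma^{n-1}(G)$. This is due to Llosa Isenrich and Py [13].
- The set $\Sigma^{n-1}(G)$ is open. A subgroup containing $[G,G]$ is of type $\mathrm F_{n-1}$ if every nonzero character vanishing on it lies in $\Sigma^{n-1}(G)$. See [6], [19].

The real parts of the complex multiples of $\omega$ form a plane in $H^1(G;\mathbb R)$. By the first result, all its nonzero classes lie in $\Sigma^{n-1}(G)$. By openness and compactness, the same is true of a nearby rational plane. So there is a surjection $G\to\mathbb Z^2$ whose kernel $N$ is of type $\mathrm F_{n-1}$. The group $N$ is infinite, since $G$ is torsion-free of cohomological dimension $2n>2$.

We obtain a series with factors $\mathbb Z$, $\mathbb Z$, $N$. Its terms are closed in the profinite topology, so cofinal sequences are deep. Theorem 4.4(3) gives vanishing for $k\le n-1$, and $(\ddagger)$ gives it for $k\ge n$.

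Finally, a ball quotient as in the statement has a finite cover whose Albanese map is an immersion, by a theorem of Eyssidieux; see [13]. The cotangent bundle of that cover is globally generated, so a general holomorphic $1$-form on it has finitely many zeros. ∎
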